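\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The Limit Law of the Maximum Eigenvalue for Random Vandermonde Matrices with Unit Complex Entries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let ${\bf V}$ be an $N\times L$ random Vandermonde matrix with i.i.d.\ phases, where $L/N\to c\in(0,\infty)$. Tucci and Whiting placed the maximum eigenvalue of ${\bf V^*V}$ between the orders $\log N/\log\log N$ and $\log N$. We determine its limit distribution. The fluctuations have size $1/\log\log N$ and obey the Gumbel law, the mean and variance converge on this scale, and the top eigenvalues form a Poisson process in the limit. This holds for every bounded phase density, and more generally whenever the $L^q$ norms of the density grow as $q^{o(1)}$. Among symmetric unimodal densities this condition is necessary even for the first order asymptotics. For piecewise H\"older densities the centering is identified to within $o(1/\log\log N)$ through a variational problem for band--limited functions.
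\end{abstract}

\section{Introduction}

Let $\theta_1,\ldots,\theta_L$ be independent phases with a common density $p$ on $[-\pi,\pi]$. The associated \emph{random Vandermonde matrix} is
\begin{equation}
{\bf V}:=\frac1{\sqrt N}
\begin{pmatrix}
1&\cdots&1\\
e^{-i\theta_1}&\cdots&e^{-i\theta_L}\\
\vdots&&\vdots\\
e^{-i(N-1)\theta_1}&\cdots&e^{-i(N-1)\theta_L}
\end{pmatrix}.
\end{equation}
We assume that $L/N\to c\in(0,\infty)$ and list the eigenvalues of ${\bf V^*V}$ in decreasing order, $\lambda_1\ge\lambda_2\ge\cdots$. These matrices describe irregular sampling and linear antenna arrays. In the first setting $\lambda_1$ is the optimal upper frame bound, and in the second it is the gain of the strongest eigenmode.

Ryan and Debbah \cite{RD} computed the limiting moments of ${\bf V^*V}$. The closest work to ours is that of Tucci and Whiting \cite{TW}. For $L=N$ they proved that, with high probability, $\lambda_1=O(\log N)$ if $p$ is bounded and $\lambda_1\ge(1-o(1))\log N/\log\log N$ if $p$ is continuous. Multidimensional phases are considered in \cite{TW2}. For bounded $p$, the matrix Chernoff inequality \cite{Tropp} gives $\PP(\lambda_1\ge t)\le N(Ce/t)^t$ with $C=2\pi\|p\|_\infty L/N$. Thus $\lambda_1\sim\log N/\log\log N$ for continuous densities is already a consequence of published results. That statement locates $\lambda_1$ only within a window of unbounded length, and we know of no earlier result on the fluctuations.

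We prove that there is a deterministic sequence $b_N$ for which
\[
\PP\Big(\lambda_1\le b_N+\frac{u}{\log\log N}\Big)\longrightarrow \exp(-e^{-u}),\qquad u\in\RR,
\]
and we compute $b_N$. In particular the variance of $\lambda_1$ tends to zero. The lower bound in \cite{TW} comes from the fullest urn in an occupancy problem, but that comparison does not predict the limit law: the maximum of i.i.d.\ Poisson counts concentrates on two consecutive integers \cite{Anderson}.

Several ideas come from earlier work. That large eigenvalues are produced by clusters of phases was observed in \cite{TW}. Biskup and K\"onig \cite{BK} obtained a Gumbel law for random Schr\"odinger operators by passing to independent boxes and comparing a tail with its own shift, and we follow this general plan. Sen and Vir\'ag \cite{SV} related the norm of a Toeplitz matrix with independent entries to a different variational problem for the sine kernel. Integrating a change of measure over the location of a peak is in the spirit of Siegmund and Yakir \cite{SY}.

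Section \ref{sec:ess} collects notation and tools. Section \ref{sec:blocks} reduces the top of the spectrum to independent random variables. The limit law is proved in Section \ref{sec:max}, where we also discuss the hypothesis on $p$. The centering is computed in Section \ref{sec:center}, and Section \ref{sec:conc} concludes. Three proofs are deferred to the appendices.

\section{Gram Matrix and Poisson Process Essentials}\label{sec:ess}

We write
\[
\ell:=\log\log N,\qquad h:=\frac{\log N}{\ell},\qquad \zeta:=e^{-\sqrt h},
\]
so that $\log h\sim\ell$ and $e^{O(h)}=N^{o(1)}$. The letters $C$ and $\delta$ denote positive constants that may change from line to line. The phrase ``$t\sim h$'' refers to an arbitrary deterministic sequence with $t/h\to1$. Statements proved for arbitrary sequences will be used in their equivalent uniform form. The $o(\cdot)$ terms in pathwise estimates are bounded by deterministic sequences.

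An event is \emph{rare} if its probability is $o(\zeta)$. Events of probability $N^{-\delta}$ or $e^{-\delta h}$ are rare. If finitely many events depending on $\eps$ are rare for each small fixed $\eps>0$, a diagonal argument shows that they remain rare along some common sequence $\eps=\eps_N\to0$.

Put $x_j=N(\theta_j+\pi)/2\pi$ and let $d$ be the distance on $\RR/N\mathbb Z$. Conjugation by a diagonal unitary matrix turns ${\bf V^*V}$ into
\[
{\bf G}=\big(D_N(x_i-x_j)\big)_{i,j},\qquad D_N(x)=\frac{\sin\pi x}{N\sin(\pi x/N)},
\]
see \cite[Appendix A]{TW}. We define ${\bf G}$ in this way for any finite subset of $[0,N)$. With $\sinc x=\sin(\pi x)/\pi x$,
\begin{equation}\label{kernel}
|D_N(x-y)|\le\frac{C}{1+d(x,y)},\qquad |D_N(x)-\sinc x|\le\frac{C|x|}{N^2}\quad(|x|\le N/2).
\end{equation}
The intervals $[j,j+1)$, $j\in\mathbb Z$, are called \emph{cells}. The large sieve inequality states that
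\begin{equation}\label{sieve}
\|{\bf G}\|\le(1+4\pi)n\quad\text{if each cell contains at most $n$ points.}
\end{equation}
To recall Gallagher's proof, let $f(x)=N^{-1/2}\sum_{k=0}^{N-1}a_ke^{2\pi ikx/N}$ with $\sum|a_k|^2=1$. The maximum of $|f|^2$ on a cell is at most the integral of $|f|^2+2|ff'|$ over that cell, and in $L^2[0,N]$ we have $\|f\|=1$ and $\|f'\|\le2\pi$.

Let $\HH$ be the Paley--Wiener space of real functions in $L^2(\RR)$ with angular frequencies in $[-\pi,\pi]$. The unit vectors $k_y=\sinc(\cdot-y)$ satisfy $\ip f{k_y}=f(y)$. Moreover $\|f\|_\infty\le\|f\|$ and $\|f'\|\le\pi\|f\|$, so convergence in $\HH$ implies uniform convergence of every derivative. We put
\[
\kappa:=\pi^2/3=\|k_0'\|^2=-k_0''(0).
\]
For a finite set $\xi\subset\RR$ define the positive operator $A_\xi f=\sum_{x\in\xi}f(x)k_x$ on $\HH$. It increases with $\xi$, and its nonzero eigenvalues are those of the matrix $(\sinc(x-y))_{x,y\in\xi}$.

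A Poisson or binomial variable $Z$ with mean at most $m$ satisfies
\begin{equation}\label{chernoff}
\PP(Z\ge u)\le(em/u)^u .
\end{equation}
If $\PP$ and $\PP'$ are the laws of Poisson processes $\xi$ with integrable intensities $\varrho$ and $e^w\varrho$, where $w$ is bounded, then
\begin{equation}\label{tilt}
\frac{d\PP}{d\PP'}=\exp\Big(-\sum_{x\in\xi}w(x)+\int(e^w-1)\varrho\Big).
\end{equation}
Throughout, $U$ is an auxiliary random variable, independent of everything else, with the symmetric triangular density on $[-1/h,1/h]$.

\begin{lemma}\label{lem:llt}
Let $f\in\HH$ be a unit vector with $\|f-k_z\|=o(1)$ for some $z$. Let $\varrho$ be integrable with $0\le\varrho\le h^{o(1)}$, let $s\sim\ell$, and suppose that $m:=\int f^2e^{sf^2}\varrho=h^{1+o(1)}$. Let $S$ be the sum of $f(x)^2$ over a Poisson process of intensity $e^{sf^2}\varrho$. Then the density of $S+U$ at $v$ equals
\[
(2\pi m)^{-1/2}\big(e^{-(v-m)^2/2m}+o(1)\big),
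\]
uniformly in $v\in\RR$.
\end{lemma}

The proof is given in Appendix \ref{app:llt}.

\section{Islands, Blocks and Spikes}\label{sec:blocks}

In this section $\xi$ is a Poisson process on $[0,N)$ with any intensity $\rho=\rho_N$ such that
\begin{equation}\label{rho}
0\le\rho\le M,\qquad 1\le M=h^{o(1)},
\end{equation}
and ${\bf G}$ is its matrix. Divide $[0,N)$ into $B=\lfloor N^{1/4}\rfloor$ equal intervals $J$, called \emph{blocks}, and put
\[
X_J:=\|A_{\xi\cap J}\|,\qquad T(t):=\sum_J\PP(X_J>t).
\]
The $X_J$ are independent. Let $X_{(1)}\ge X_{(2)}\ge\cdots$ be their ordered values. All such lists are continued by zeros.

A cell is \emph{heavy} if it contains at least $h/\ell$ points, and \emph{light} otherwise. Join two heavy cells if their distance on the circle is at most $R:=\log^2N$. An \emph{island} is the set of points lying in a connected component of heavy cells. It is \emph{large} if it has at least $0.9h$ points.

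\begin{lemma}\label{lem:islands}
Outside a rare event, every island has at most $(1+o(1))h$ points, no block meets two large islands, and every large island is at distance at least $\sqrt N$ from all endpoints of blocks. The event that a given block meets a large island is also rare.
\end{lemma}

\begin{proof}
Fix $\alpha>0$ and let $r=\lceil\alpha\ell\rceil$. Suppose that a given cell belongs to an island with at least $\alpha h$ points. Grow a connected family of heavy cells from it, stopping at $r$ cells or when the island is exhausted. This family holds at least $\alpha h$ points. There are at most $(CrR)^r=N^{o(1)}$ possible families. By \eqref{chernoff} the probability of our event is therefore at most
\[
N^{o(1)}(erM/\alpha h)^{\alpha h}=N^{-\alpha+o(1)}.
\]
If two given cells belong to distinct islands of this size, the two families are disjoint, and independence gives the bound $N^{-2\alpha+o(1)}$.

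For the first claim take $\alpha=1+\eps$ and sum over $N$ cells. For the others take $\alpha=0.9$. There are $O(N^{7/4})$ pairs of cells meeting a common block, $O(N^{3/4})$ cells within $\sqrt N$ of an endpoint, and $O(N^{3/4})$ cells meeting a given block.
\end{proof}

On the event in Lemma \ref{lem:islands} every cell has at most $2h$ points. Let ${\bf G}^\circ$ retain the entries of ${\bf G}$ whose two indices lie in the same island, with zeros elsewhere. We claim that
\begin{equation}\label{Gcirc}
\|{\bf G}-{\bf G}^\circ\|=o(h).
\end{equation}
By \eqref{sieve}, $\|{\bf G}\|=O(h)$ and the submatrix of light points has norm $O(h/\ell)$. Since ${\bf G}$ is positive semidefinite, the light--heavy submatrix has norm $O(h/\sqrt\ell)$. An arc of length $R$ meets at most one island. So by \eqref{kernel} the entries joining distinct islands have absolute row sums $O(h\log N/R)$, and \eqref{Gcirc} follows.

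Write ${\bf G}_J$ for the principal submatrix indexed by $\xi\cap J$. It has $O(hN^{3/4})$ rows. By \eqref{kernel} it differs from the corresponding sinc matrix by $O(hN^{-1/2})$ in norm. Together with Lemma \ref{lem:islands} and \eqref{Gcirc}, this gives
\begin{equation}\label{rough}
\max_J\PP(X_J>0.91h)=o(\zeta),\qquad X_{(1)}\le(1+o(1))h\ \text{ outside a rare event}.
\end{equation}
Near the top of the spectrum the approximation by blocks is far more accurate than \eqref{Gcirc} suggests.

\begin{prop}\label{prop:blocks}
Outside a rare event, for all $i$,
\[
\big|\max\{\lambda_i({\bf G}),0.97h\}-\max\{X_{(i)},0.97h\}\big|\le C/h .
\]
\end{prop}

\begin{proof}
Work on the event in Lemma \ref{lem:islands}. Call an island \emph{active} if its matrix has norm at least $0.95h$. The trace of this matrix is the number of points. Hence an active island is large, and its other eigenvalues are at most $(0.05+o(1))h$. It lies within a single block, which we also call active.

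By \eqref{Gcirc}, an inactive block has $\|{\bf G}_J\|\le0.96h$. For an active block, ${\bf G}_J$ has one eigenvalue $\mu_J\ge0.94h$, and all the others lie in $[0,0.91h]$. Because of this gap, its top unit eigenvector $u_J$ is within $o(1)$ of that of the island. Let $\Pi$ be the orthogonal projection onto the span of the $u_J$. As the blocks are disjoint, $\Pi$ is within $o(1)$ of the spectral projection of ${\bf G}^\circ$ for $[0.95h,\infty)$. Therefore
\begin{equation}\label{perp}
\|\Pi^\perp{\bf G}\Pi^\perp\|\le0.96h .
\end{equation}

Let ${\bf D}=\bigoplus_J{\bf G}_J$. We show that $\|({\bf G}-{\bf D})\Pi\|=O(1/h)$. In each active island choose a point $y_J$ with $|u_J(y_J)|\ge1/(2\sqrt h)$, and let $e_J$ be the coordinate vector at this point. With $n=\lceil\ell^2\rceil$ put
\[
\tilde u_J=\frac{({\bf G}_J/\mu_J)^ne_J}{u_J(y_J)},\qquad\text{so that}\qquad\|\tilde u_J-u_J\|\le2\sqrt h\,(91/94)^n\le h^{-2}.
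\]
One of $d(x,x')$ and $d(x',y)$ is at least $d(x,y)/2$, whence
\[
\sum_{x'\in\xi}\frac1{(1+d(x,x'))(1+d(x',y))}\le\frac{Ch\log N}{1+d(x,y)}.
\]
Iterating this bound and using $(Ch\log N)^{n+2}=N^{o(1)}$, we get $|({\bf G}\tilde u_J)(x)|\le N^{o(1)}/(1+d(x,y_J))$. The vector $({\bf G}-{\bf D})\tilde u_J$ is the part of ${\bf G}\tilde u_J$ outside $J$, where $d(x,y_J)\ge\sqrt N$. Thus
\[
\sum_J\|({\bf G}-{\bf D})\tilde u_J\|^2\le BN^{-1/2+o(1)}=N^{-1/4+o(1)}.
\]
The vectors $u_J-\tilde u_J$ have disjoint supports, so the matrix with these columns has norm at most $h^{-2}$. Since $\|{\bf G}-{\bf D}\|=O(h)$, the claim follows.

Now ${\bf D}$ commutes with $\Pi$, so ${\bf G}=\Pi{\bf D}\Pi+\Pi^\perp{\bf G}\Pi^\perp+O(1/h)$ in norm. Weyl's inequality and \eqref{perp} finish the proof.
\end{proof}

Next we describe the configurations that make $X_J$ large.

\begin{definition}
The set $\xi\cap J$ has an \emph{$\eps$--spike at $z$} if $\dist(z,\RR\setminus J)\ge\sqrt N$, if $\int_{z-2\eps}^{z+2\eps}\rho\ge h^{-3\eps}$, and if $\xi\cap J$ is a disjoint union $\xi_1\cup\xi_0$ with
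\[
\xi_1\subset[z-\eps,z+\eps],\qquad\big|\#\xi_1-h\big|\le\eps h,\qquad\|A_{\xi_0}\|\le0.92h,\qquad\sum_{x\in\xi_0}\frac1{(1+|x-z|)^2}\le\eps h .
\]
We write $\mathcal S_J$ for the event that such a $z$ exists.
\end{definition}

\begin{lemma}\label{lem:spike}
Let $t\sim h$. For each small fixed $\eps>0$, and hence along some sequence $\eps\to0$,
\begin{equation}\label{nospike}
\sum_J\PP(X_J>t,\ \mathcal S_J^c)=o(\zeta).
\end{equation}
If $\eps\to0$ and there is an $\eps$--spike at $z$, then $A=A_{\xi\cap J}$ and its suitably signed top unit eigenvector $\phi$ satisfy
\begin{equation}\label{spike}
\|Ak_z-hk_z\|+\|Ak_z'\|=o(h),\qquad X_J\sim h,\qquad\lambda_2(A)\le0.93h,\qquad\|\phi-k_z\|=o(1).
\end{equation}
\end{lemma}

\begin{proof}
On the event in Lemma \ref{lem:islands}, if $X_J>t$ then $J$ contains an island $\mathcal I$ whose matrix has norm at least $(1-o(1))h$. The Frobenius norm is no smaller, and $\#\mathcal I\le(1+o(1))h$. So some $z\in\mathcal I$ satisfies
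\[
\sum_{x\in\mathcal I}D_N(x-z)^2\ge(1-o(1))h,\qquad\text{and hence}\qquad\sum_{x\in\mathcal I}\big(1-D_N(x-z)^2\big)=o(h).
\]
It follows that $\xi_1=\mathcal I\cap[z-\eps,z+\eps]$ contains all but $o(h)$ points of $\mathcal I$, and $\#\xi_1\sim h$. Let $\xi_0$ be the rest of $\xi\cap J$. By \eqref{Gcirc}, $\|A_{\xi_0}\|\le0.9h+o(h)$. In the weighted sum over $\xi_0$, the remainder of $\mathcal I$ contributes $o(h)$, the light cells $O(h/\ell)$, and the other islands $O(h/R)$.

Some interval $[j\eps,(j+3)\eps]$ with $j\in\mathbb Z$ contains $\xi_1$ and lies in $[z-2\eps,z+2\eps]$. By \eqref{chernoff}, the probability that some interval of this form has mass below $h^{-3\eps}$ and yet holds $(1-\eps)h$ points is at most $N^{1-(1-\eps)(1+3\eps)+o(1)}$. This event is rare. So the union of the events in \eqref{nospike} is rare, and since they are independent, \eqref{nospike} follows.

For the second part, $\|k_x-k_z\|\le\pi|x-z|$ gives $\|A_{\xi_1}-h\,k_z\otimes k_z\|=o(h)$. For $f=k_z$ and $f=k_z'$ we have $|f(x)|\le C/(1+|x-z|)$, so that
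\[
\|A_{\xi_0}f\|^2\le\|A_{\xi_0}\|\ip f{A_{\xi_0}f}=o(h^2).
\]
As $k_z'\perp k_z$, this proves the first estimate in \eqref{spike}. The others follow because the compression of $A$ to $k_z^\perp$ has norm at most $0.92h+o(h)$.
\end{proof}

\section{Maximum Eigenvalue}\label{sec:max}

Our hypothesis on the phase density is that $p\in L^q$ for every finite $q$, with
\begin{equation}\label{H}
\log\|p\|_q=o(\log q)\qquad\text{as }q\to\infty .
\end{equation}
Every bounded density satisfies \eqref{H}. So do some unbounded ones, such as the density proportional to $\log\log(10/|\theta|)$.

\begin{theorem}\label{thm:main}
Assume \eqref{H} and $L/N\to c\in(0,\infty)$. There is a deterministic sequence $b_N\sim\log N/\log\log N$ such that, for every fixed $r$,
\[
(\log\log N)\,(\lambda_1-b_N,\ldots,\lambda_r-b_N)\ \Longrightarrow\ (-\log\Gamma_1,\ldots,-\log\Gamma_r),
\]
where $\Gamma_1<\Gamma_2<\cdots$ are the points of a unit rate Poisson process on $(0,\infty)$. In particular $(\log\log N)(\lambda_1-b_N)$ converges to the standard Gumbel law.
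\end{theorem}

\begin{cor}\label{cor:mom}
Under the same assumptions, with $\gamma$ the Euler--Mascheroni constant,
\[
\EE\lambda_1=b_N+\frac{\gamma+o(1)}{\log\log N},\qquad\operatorname{Var}\lambda_1=\frac{\pi^2/6+o(1)}{(\log\log N)^2}.
\]
\end{cor}

\subsection{Passage to a Poisson Process}\label{sec:poisson}

Extend the phases to an infinite i.i.d.\ sequence and let $q=\log N$, so that $\|p\|_q=h^{o(1)}$. By H\"older's inequality, the expected number of the first $2L$ points in any cell is $O(\|p\|_q)$. By \eqref{chernoff} with $u=5h$ and \eqref{sieve},
\begin{equation}\label{crude}
\PP(\text{the matrix of the first $2L$ points has norm above }Ch)\le N^{-3}.
\end{equation}

Let $L'$ be an independent Poisson variable with mean $L$. Outside a rare event, $|L'-L|\le N^{2/3}$. Let ${\bf W}^-\le{\bf W}^+$ be the matrices ${\bf VV^*}$ formed from the first $\min(L,L')$ and the first $\max(L,L')$ phases. Condition on $L'$ and on the larger sample as an unordered set. Each of its points is then absent from the smaller sample with probability $O(N^{-1/3})$. If $v_1,\ldots,v_r$ are top orthonormal eigenvectors of ${\bf W}^+$, Ky Fan's maximum principle gives
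\[
\sum_{i\le r}\big(\lambda_i({\bf W}^+)-\lambda_i({\bf W}^-)\big)\le\sum_{i\le r}v_i^*({\bf W}^+-{\bf W}^-)v_i .
\]
The terms on the left are nonnegative, and the right side has conditional mean $O(N^{-1/3}\|{\bf W}^+\|)$. By \eqref{crude} and Markov's inequality, replacing $L$ by $L'$ changes the top $r$ eigenvalues by at most $1/h$, outside a rare event.

Let $K=e^2\|p\|_q$ and $p_N=p\one_{\{p\le K\}}$. Then $\int(p-p_N)\le K^{1-q}\|p\|_q^q=KN^{-2}$. So, outside a rare event, the Poisson sample coincides with a Poisson process of intensity
\begin{equation}\label{rhodef}
\rho(x)=\frac{2\pi L}N\,p_N\Big(\frac{2\pi x}N-\pi\Big).
\end{equation}
This intensity satisfies \eqref{rho}. If $p$ is bounded, then $p_N=p$ a.e.\ for large $N$.

\subsection{Lower Bound}

Put $a_*:=2\pi c\|p\|_\infty\in(0,\infty]$ and, for $a>0$,
\[
\sigma_N(a):=\ell-\tfrac12\log\ell-\log\big(ea\sqrt{3/\pi}\,\big).
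\]

\begin{lemma}\label{lem:lower}
Let $\rho$ be given by \eqref{rhodef}, fix $0<a<a_*$, and let $t=\log N/\sigma_N(a)$. Then the event $X_{(1)}\le t$ is rare, and $T(t)\to\infty$.
\end{lemma}

\begin{proof}
Fix $a'\in(a,a_*)$. Let $m=t+2\sqrt h$ and $w_y=k_y^2\one_{[y-1/2,\,y+1/2)}$, and choose $s$ with $a'\int w_0e^{sw_0}=m$. Laplace's method gives $\int w_0e^{sw_0}\sim e^s\sqrt{3/\pi s}$, so $s-1=\sigma_N(a')+o(1)$.

Averages of $p_N$ against probability kernels of shrinking support converge to $p$ in $L^1$. Hence $\int w_ye^{sw_y}\rho\ge m$ on a set of $y$ of measure at least $\delta N$. After decreasing $\delta$, we can select $\delta N$ such $y$ whose unit windows are disjoint and each contained in a block. In each window, thin the process so that this integral equals $m$. Let $S_y$ be the sum of $w_y$ over the thinned process. The $S_y$ are independent, and $S_y\le X_{(1)}$.

When the intensity is multiplied by $e^{sw_y}$, the variable $S_y$ has mean $m$ and variance at most $m\le2h$. It then lies in $(t,t+4\sqrt h)$ with probability at least $1/2$. By \eqref{tilt},
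\[
\PP(S_y>t)\ge\tfrac12e^{-s(t+4\sqrt h)+m-M}=e^{-t\sigma_N(a')+o(h)}=N^{-1}e^{h\log(a'/a)+o(h)}.
\]
Thus $\PP(X_{(1)}\le t)\le\exp(-e^{\delta h})$. By \eqref{rough} this probability is at least $e^{-2T(t)}$, so $T(t)\to\infty$.
\end{proof}

\subsection{Shifting the Tail}

The next result is the source of the Gumbel law. It requires no regularity of $\rho$.

\begin{prop}\label{prop:shift}
Assume \eqref{rho}. For $t\sim h$ and fixed $u\in\RR$,
\[
T(t+u/\ell)=(e^{-u}+o(1))\,T(t)+o(\zeta).
\]
\end{prop}

\begin{proof}
It suffices to prove the inequality ``$\ge$'', since we may then replace $(t,u)$ by $(t+u/\ell,-u)$. Take $\eps\to0$ as in Lemma \ref{lem:spike}. Fix a block $J$ and omit it from the notation. All estimates will be uniform in $J$.

Mark each point independently with probability $\tau=\ell^{-3}$. The unmarked points $\xi'$ and the marked points $\xi''$ are independent Poisson processes, and $A=A'+A''$ accordingly. Let $X'=\|A'\|$, let $\psi$ be a top unit eigenvector of $A'$ chosen as a function of $\xi'$, and put $S=\sum_{x\in\xi''}\psi(x)^2$. Then always
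\begin{equation}\label{below}
X'+S=\ip\psi{A\psi}\le X .
\end{equation}

First condition on a configuration $\xi$ with a spike at $z$. The vector $E=A''\phi-\tau X\phi$ is a sum of independent centered vectors, and $\EE\|E\|^2\le\tau\sum_{x}\phi(x)^2=\tau X$. So $\|E\|\le\sqrt h/\ell$ with conditional probability $1-O(1/\ell)$. We have $(A'-(1-\tau)X)\phi=-E$ and $\lambda_2(A')\le0.93h$. Up to the sign of $\psi$, it follows that $\|\psi-\phi\|\le C/(\ell\sqrt h)$. Consequently
\begin{equation}\label{linear}
X-(X'+S)\le X\big(1-\ip\psi\phi^2\big)=O(\ell^{-2}),\qquad S=\ip\psi{A''\psi}=\tau X+O(\sqrt h).
\end{equation}
In this case the following event $\mathcal F$ also occurs, for a suitable deterministic $\eps'\to0$: there is a $z$ with $[z-2\eps,z+2\eps]\subset J$, $\int_{z-2\eps}^{z+2\eps}\rho\ge h^{-3\eps}$ and $\min_\pm\|\psi\pm k_z\|\le\eps'$. Note that $\mathcal F$ depends only on $\xi'$.

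Now condition instead on $\xi'\in\mathcal F$, and let $\varphi$ be the conditional density of $S+U$. For $s\ge0$ the continuous function $m(s)=\tau\int_J\psi^2e^{s\psi^2}\rho$ satisfies
\[
h^{-o(1)}e^{(1-o(1))s}\le m(s)\le h^{o(1)}e^s .
\]
For each $v\in\mathcal K:=[\tau h/2,2\tau h]$ we can therefore solve $m(s)=v$, and $s\sim\ell$. Let $\varphi_s$ be the density of $S+U$ when $\xi''$ has intensity $\tau\rho e^{s\psi^2}$ on $J$. By \eqref{tilt} and $|U|\le1/h$, there is a number $Z_s$ such that $\varphi(v')=e^{O(s/h)}Z_se^{-sv'}\varphi_s(v')$ for all $v'$. With $\eta=u/\ell+2\ell^{-3/2}$, Lemma \ref{lem:llt} now gives
\begin{equation}\label{ratio}
\varphi(v+\eta)=(e^{-u}+o(1))\,\varphi(v)\qquad\text{uniformly in }v\in\mathcal K,\ \xi'\in\mathcal F .
\end{equation}

Put $t'=t-\ell^{-3/2}$. Using \eqref{below}, \eqref{ratio} and \eqref{linear} in turn,
\begin{align*}
\PP(X>t+u/\ell)&\ge\PP(X'+S+U>t'+\eta)
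\ge\EE\Big[\one_{\mathcal F}\int_{\mathcal K}\one_{\{X'+v>t'\}}\varphi(v+\eta)\,dv\Big]\\
&=(e^{-u}+o(1))\,\PP(\mathcal F,\ S+U\in\mathcal K,\ X'+S+U>t')\\
&\ge(e^{-u}-o(1))\,\PP(X>t,\ \mathcal S).
\end{align*}
Sum over the blocks and apply \eqref{nospike}.
\end{proof}

\subsection{The Limit Law}

\begin{proof}[Proof of Theorem \ref{thm:main}]
With $\rho$ as in \eqref{rhodef}, define
\[
b_N:=\inf\{t:T(t)\le1\}.
\]
By \eqref{rough} and independence, $T((1+\eps)h)\to0$ for fixed $\eps>0$. Together with Lemma \ref{lem:lower} this shows that $b_N\sim h$. We have $T(b_N)\le1<T(b_N-\omega/\ell)$ for every $\omega>0$. Proposition \ref{prop:shift} therefore gives $T(b_N)\to1$, and then
\begin{equation}\label{Tlimit}
T(b_N+u/\ell)\to e^{-u}\qquad(u\in\RR).
\end{equation}
The $X_J$ are independent, and by \eqref{rough} the individual terms of the sum in \eqref{Tlimit} tend to zero uniformly. By the Poisson limit theorem, the points $\ell(X_J-b_N)$ converge on every half line $(u,\infty]$ to a Poisson process of intensity $e^{-x}dx$. Its ordered points are the $-\log\Gamma_i$. Proposition \ref{prop:blocks} and Section \ref{sec:poisson} transfer the convergence to $\lambda_1,\ldots,\lambda_r$.
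\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mom}]
By \eqref{rough} and Lemma \ref{lem:lower}, there is a sequence $\eps\to0$ such that, outside a rare event, $|X_{(1)}-b_N|\le\eps h$ and $|\lambda_1-X_{(1)}|\le C/h$. Proposition \ref{prop:shift} gives $T(t+1/\ell)\le T(t)/2+\zeta$ whenever $|t-b_N|\le\eps h+1$ and $N$ is large. For integers $0\le j\le\eps h\ell$, iteration yields
\[
T(b_N+j/\ell)\le2^{-j}+2\zeta,\qquad T(b_N-j/\ell)\ge2^{j-1}.
\]
Also $\PP(X_{(1)}>t)\le T(t)$ and $\PP(X_{(1)}\le t)\le e^{-T(t)}$. Hence $Z=\ell(\lambda_1-b_N)$ satisfies $\PP(|Z|>j)\le C(2^{-j}+\zeta)$ for all $j\ge0$. By \eqref{crude}, $\PP(|Z|>Ch\ell)\le N^{-3}$, and $|Z|\le CN\ell$ always. So $\EE|Z|^{5/2}$ is bounded. The mean and variance of $Z$ therefore converge to those of the Gumbel law, which are $\gamma$ and $\pi^2/6$.
\end{proof}

\subsection{Remarks on the Hypothesis}

Condition \eqref{H} is unchanged by rearrangement of $p$. The next result shows that Theorem \ref{thm:main}, as stated, holds under no weaker condition of this kind.

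\begin{prop}
Let $p$ be even and nonincreasing on $(0,\pi]$. Then $\lambda_1/h\to1$ in probability if and only if \eqref{H} holds.
\end{prop}

\begin{proof}
Sufficiency is contained in Theorem \ref{thm:main}. If \eqref{H} fails, there is $\beta\in(0,1)$ with $\|p\|_q\ge q^{2\beta}$ for arbitrarily large $q$. A bound $p(\theta)\le\log^\beta(1/|\theta|)$ near $0$ would give $\|p\|_q=O(q^\beta)$. So there are arbitrarily large $r$ such that $p\ge r^\beta$ on $[-e^{-r},e^{-r}]$.

Take $N=\lceil e^{r^2}\rceil$ and fix a small $\eps>0$. With probability tending to one the sample contains a Poisson sample of mean size $L/2$. For the latter, in the variable $x$, there are $N^{1-o(1)}$ disjoint intervals of length $\eps$ whose independent counts have mean at least $h^{\beta/3}$. Let $n=\lceil(1+\beta/3)h\rceil$. Each count reaches $n$ with probability at least
\[
e^{-h^{\beta/3}}h^{n\beta/3}/n!=N^{-1+\beta^2/9+o(1)}.
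\]
So with probability tending to one some count does. Testing ${\bf G}$ on the indicator of these points gives $\lambda_1\ge(1-C\eps^2)n\ge(1+\beta/4)h$.
\end{proof}

\section{The Centering Sequence}\label{sec:center}

For $s\ge0$, $t>0$ and $a\ge0$ define
\[
\Lambda(s):=\sup_{f\in\HH,\ \|f\|=1}\int_\RR\big(e^{sf(x)^2}-1\big)\,dx,\qquad I(t,a):=\sup_{s\ge0}\big(st-a\Lambda(s)\big).
\]
We call $p$ \emph{piecewise H\"older} if $[-\pi,\pi]$ is a finite union of intervals on each of which $p$ satisfies a H\"older condition of positive order.

\begin{theorem}\label{thm:center}
If $p$ is bounded, then
\begin{equation}\label{expansion}
b_N=\frac{\log N}{\log\log N-\frac12\log\log\log N-\log\big(2e\sqrt{3\pi}\,c\,\|p\|_\infty\big)+o(1)} .
\end{equation}
If $p$ is piecewise H\"older, then in Theorem \ref{thm:main} and Corollary \ref{cor:mom} one may take for $b_N$ the solution $b$ of
\begin{equation}\label{exact}
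\frac N{2\pi}\int_{-\pi}^\pi\exp\Big(-I\Big(b,\frac{2\pi L}Np(\theta)\Big)\Big)\,d\theta=\sqrt{6\log\log N}.
\end{equation}
\end{theorem}

\begin{example}
For uniform phases \eqref{exact} reads $I(b,L/N)=\log N-\frac12\log(6\ell)$. Inverting the Legendre transform gives
\[
b_N=\inf_{s>0}\frac{\log N-\frac12\log(6\log\log N)+\frac LN\Lambda(s)}{s}.
\]
\end{example}

The proof rests on the following two results, established in Appendices \ref{app:var} and \ref{app:tail}.

\begin{lemma}\label{lem:var}
For large $s$ the supremum $\Lambda(s)$ is attained at a unique $g$ with $g(0)=\|g\|_\infty$. The number $\mu(s):=\int g^2e^{sg^2}$ is continuous in $s$ and is a subgradient of $\Lambda$ at $s$. Moreover
\begin{equation}\label{EL}
\int ge^{sg^2}f=\mu(s)\ip gf\qquad(f\in\HH),
\end{equation}
and, as $s\to\infty$,
\begin{equation}\label{shape}
\|g-k_0\|=O(1/s),\qquad g(x)^2\le1-\delta\min(x^2,1),\qquad\mu(s)\sim\Lambda(s)\sim e^s\sqrt{\frac3{\pi s}} .
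\end{equation}
\end{lemma}

Let $t\sim h$ and let $a$ stay in a compact subset of $(0,\infty)$. By Lemma \ref{lem:var} there is an $s$ with $a\mu(s)=t$, and it satisfies
\begin{equation}\label{saddle}
s=\sigma_N(a)+1+o(1),\qquad I(t,a)=st-a\Lambda(s)=t\big(\sigma_N(a)+o(1)\big).
\end{equation}

\begin{prop}\label{prop:tail}
For such $t$ and $a$, and the constant intensity $\rho\equiv a$,
\[
\PP(X_J>t)=(1+o(1))\frac{|J|\,e^{-I(t,a)}}{\sqrt{6\ell}}+o(1/B).
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:center}]
For $a<a_*$, Lemma \ref{lem:lower} gives $b_N\ge\log N/\sigma_N(a)$ for large $N$. For $a>a_*$, choose $a'\in(a_*,a)$ and put $t=\log N/\sigma_N(a)$. Eventually $\rho\le a'$, and \eqref{saddle} gives $I(t,a')=\log N+h\log(a/a')+o(h)$. Since $X_J$ increases stochastically with the intensity, Proposition \ref{prop:tail} shows that $T(t)\to0$, so $b_N\le t$. This proves \eqref{expansion}.

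Now let $p$ be piecewise H\"older and put $F(t)=(6\ell)^{-1/2}\int_0^Ne^{-I(t,\rho(x))}dx$. Take $t=b_N+u/\ell$. By \eqref{expansion} and \eqref{saddle},
\[
I(t,a)=\log N+h\log(a_*/a)+o(h).
\]
By monotonicity, the blocks on which $\rho\le a_*/2$ contribute $o(1)$ to both $T(t)$ and $F(t)$. The finitely many blocks containing a break point of $p$ contribute $o(1)$ to $T(t)$ by \eqref{rough}, and at most $N^{-1/4+o(1)}$ to $F(t)$.

On every other block, $\rho$ lies in $[a_*/3,2a_*]$ and oscillates by $O(N^{-\delta})$. In this range $|I(t,a)-I(t,a')|\le Ch|a-a'|$, because $\Lambda(s)=O(h)$ at the optimal $s$. Compare $\rho$ with its infimum and supremum on the block, apply Proposition \ref{prop:tail}, and sum. We obtain $T(t)=(1+o(1))F(t)+o(1)$.

By \eqref{Tlimit}, $F(b_N+u/\ell)\to e^{-u}$ for every $u$. As $F$ is continuous and decreasing, the solution of $F(b)=1$, which is \eqref{exact}, equals $b_N+o(1/\ell)$.
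\end{proof}

\section{Conclusions}\label{sec:conc}

The upper edge of the spectrum of a random Vandermonde matrix has Poisson statistics on the scale $1/\log\log N$. This holds for every density covered by the upper bound of \cite{TW}, and for the larger class \eqref{H}. Neither the scale nor the limit law depends on the density or on $c$. These enter only through the centering, for which we gave an expansion when $p$ is bounded and a formula accurate to $o(1/\log\log N)$ when $p$ is piecewise H\"older.

We have not obtained a rate of convergence. The fluctuations for densities that violate \eqref{H}, and for $L/N\to\infty$, are not treated here.

\appendices

\section{The proof of Lemma \ref{lem:llt}}\label{app:llt}

\begin{proof}
Write $F=f^2\le1$ and $w=e^{sF}\varrho\le h^{1+o(1)}$. For any fixed $\eps>0$ we have $F\le1-\delta(\eps)$ outside $\mathcal I=[z-\eps,z+\eps]$. Since $\int F=1$, it follows that $\int_{\mathcal I^c}Fw=o(m)$. As $\eps$ is arbitrary, $\int F^2w\sim m$. Also $\int F^3w\le m$.

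Let $\chi(\omega)=\exp\int(e^{i\omega F}-1)w$ be the characteristic function of $S$. The above estimates show that $e^{-i\omega\sqrt m}\chi(\omega/\sqrt m)\to e^{-\omega^2/2}$ for each $\omega$, and that $|\chi(\omega)|\le e^{-\delta m\omega^2}$ for $|\omega|\le\pi$.

Let $|\omega|\ge\pi$. Fix $\eps$ so small that, for large $N$, $-C\le F''\le-1$ on $\mathcal I$ and $F$ has an interior maximum $F_*$ there. The image of Lebesgue measure on $\mathcal I$ under $F_*-F$ has density at most $Cv^{-1/2}$ on $(0,1]$. Put $\beta=h^{-1/8}$. The values $v$ for which $\omega(F_*-v)$ is within $\beta$ of $2\pi\mathbb Z$ form intervals of length $2\beta/|\omega|$, repeated with period $2\pi/|\omega|$. The first two that meet $(0,1]$ contribute $O(\sqrt\beta)$ to the integral of $v^{-1/2}$. By monotonicity the rest contribute $O(\beta)$.

The corresponding $x\in\mathcal I$ thus have $w$--mass at most $h^{1+o(1)}\sqrt\beta=o(m)$. The remainder of $\mathcal I$ has $w$--mass at least $m/2$. Hence
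\[
-\log|\chi(\omega)|=\int(1-\cos\omega F)\,w\ge\delta\beta^2m\ge\sqrt h .
\]
The characteristic function of $U$ takes values in $[0,1]$, tends to $1$ on compact sets, and has integral $2\pi h$. In the Fourier inversion formula for $S+U$, the range $|\omega|\ge\pi$ therefore contributes $O(he^{-\sqrt h})=o(m^{-1/2})$. On $|\omega|\le\pi$, rescaling by $\sqrt m$ and dominated convergence give the stated Gaussian term, uniformly in $v$.
\end{proof}

\section{The proof of Lemma \ref{lem:var}}\label{app:var}

\begin{proof}
\emph{Existence.} Put $\Psi(f)=\sum_{n\ge2}s^n\|f\|_{2n}^{2n}/n!$. Its supremum on the unit sphere is $\Psi_*=\Lambda(s)-s>0$, and $\Psi(f)\le\|f\|^4\Psi_*$ for $\|f\|\le1$. Take a maximizing sequence, translated and signed so that $f_j(0)=\|f_j\|_\infty$. A subsequence converges weakly, hence pointwise, to some $g$. Since $\Psi(f_j)\le e^sf_j(0)^2$, we have $\alpha:=\|g\|^2>0$.

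The Brezis--Lieb lemma \cite{BL} states that a bounded sequence in $L^r$ converging pointwise to $g$ satisfies $\|f_j\|_r^r=\|g\|_r^r+\|f_j-g\|_r^r+o(1)$. We apply it termwise, using $\|f_j-g\|_{2n}^{2n}\le4^n$ for domination. As $\|f_j-g\|^2\to1-\alpha$, we get $\Psi_*\le(\alpha^2+(1-\alpha)^2)\Psi_*$. So $\alpha=1$, the convergence is strong, and $g$ is a maximizer. Equation \eqref{EL} is the Lagrange multiplier rule. The convex function $s'\mapsto\int(e^{s'g^2}-1)$ lies below $\Lambda$ and touches it at $s$, so $\mu(s)$ is a subgradient.

\emph{Shape.} Let $g$ be any maximizer with $m:=g(0)=\|g\|_\infty$. Testing with $k_0$ and using Laplace's method,
\[
(1-o(1))\,e^s\sqrt{\pi/\kappa s}\le\Lambda(s)\le se^{sm^2}.
\]
So $\|g-k_0\|^2=2-2m\to0$. Since $g'(0)=0$, we have $g(x)^2=m^2-(\kappa+o(1))x^2+O(|x|^3)$ and $g(x)^2\le m^2-\delta\min(x^2,1)$. The region $|x|>1$ contributes at most $se^{s(m^2-\delta)}$ to $\Lambda$ and to $\mu$. Laplace's method now gives $\mu\sim\Lambda\sim e^{sm^2}\sqrt{\pi/\kappa s}$. Comparison with the lower bound shows that $s(1-m^2)\to0$.

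Let $Q_0$ be the projection onto $\{k_0,k_0'\}^\perp$. By Taylor's formula, $\|Q_0k_x\|\le Cx^2$. We have $g=mk_0+v$ with $v=Q_0g$. Test \eqref{EL} with unit vectors $f$ in the range of $Q_0$, using $|f(x)|\le Cx^2$ for $|x|\le1$ and the Cauchy--Schwarz inequality elsewhere. This gives
\[
\mu\|v\|\le C\int_{-1}^1x^2e^{s(1-\delta x^2)}dx+e^{(1-\delta)s}=O(\mu/s),
\]
which completes \eqref{shape}.

\emph{Uniqueness.} Let $\tilde g=\tilde mk_0+\tilde v$ be another such maximizer, with multiplier $\tilde\mu$, and put $\Delta=\|v-\tilde v\|$. Since $m^2=1-\|v\|^2$, we have $|m-\tilde m|\le C\Delta/s$. Thus $\|g-\tilde g\|\le2\Delta$ and $|g(x)-\tilde g(x)|\le C(x^2+1/s)\Delta$. For $j=1,2$ the mean value theorem gives
\[
\big|g^je^{sg^2}-\tilde g^je^{s\tilde g^2}\big|\le Cs\,e^{s(1-\delta\min(x^2,1))}\,|g-\tilde g|\,(|g|+|\tilde g|)^{j-1}.
\]
Split the integrals at $|x|=1$ as before. The case $j=2$ yields $|\mu-\tilde\mu|\le C\mu\Delta$. The case $j=1$, with \eqref{EL}, yields $\|\mu v-\tilde\mu\tilde v\|\le C\mu\Delta/s$. As $\|\tilde v\|=O(1/s)$, we conclude that $\Delta\le C\Delta/s$. So $\Delta=0$ for large $s$.

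Finally, if $s_j\to s$, the maximizers for $s_j$ form a maximizing sequence for $s$. By the compactness proved above and by uniqueness they converge strongly to $g$. Hence $\mu$ is continuous.
\end{proof}

\section{The proof of Proposition \ref{prop:tail}}\label{app:tail}

We use an inequality of Pinelis \cite[Theorem 3.1]{Pinelis}. Let $\Upsilon(x)=e^x-1-x$ and $\vartheta>0$. If $Z_1,\ldots,Z_n$ are independent centered random vectors in a separable Hilbert space, then
\[
\PP\Big(\big\|\textstyle\sum_i Z_i\big\|\ge u\Big)\le2\exp\Big(-\vartheta u+\sum_i\EE\,\Upsilon(\vartheta\|Z_i\|)\Big).
\]
Let $W$ be the sum of a bounded vector function $w$ over a Poisson process of integrable intensity $\varrho$. Splitting the process into $n$ independent copies of intensity $\varrho/n$ and letting $n\to\infty$, we obtain
\begin{equation}\label{pinelis}
\PP(\|W-\EE W\|\ge u)\le2\exp\Big(-\vartheta u+\int\Upsilon(\vartheta\|w\|)\varrho\Big).
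\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:tail}]
Let $s$ be as in \eqref{saddle}, let $g$ be the maximizer for $s$, and put $g_y=g(\cdot-y)$. Omit $J$ from the notation and write
\[
I=I(t,a),\qquad\Theta=\frac{|J|e^{-I}}{\sqrt{6s}},\qquad q(y)=\ip{g_y}{Ag_y},\qquad q^*=\sup_yq(y)\le X .
\]
We first find the tail of $q^*$ and then show that $X$ has the same tail.

\smallskip
\emph{Step 1: change of measure.} Let $J^\circ=\{y:\dist(y,\RR\setminus J)\ge\sqrt N/2\}$. For $y\in J^\circ$ let $\PP_y$ be the law of the Poisson process on $J$ with intensity $ae^{sg_y^2}$. By \eqref{shape}, both the supremum and the $L^2$ norm of $g_y$ outside $J$ are $O(1/s)$. Hence $\EE_yq(y)=t-o(1)$, and \eqref{tilt} becomes
\begin{equation}\label{RN}
\frac{d\PP}{d\PP_y}=(1+o(1))\,e^{-I}e^{s(t-q(y))}.
\end{equation}
By Lemma \ref{lem:llt}, under $\PP_y$ the density of $V_y:=q(y)+U-t$ is $O(h^{-1/2})$ everywhere and is $(1+o(1))(2\pi h)^{-1/2}$ on $[0,1]$.

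We claim that $\PP_y(\mathcal S^c)=o(\zeta)$ if $\dist(y,\RR\setminus J)\ge\sqrt N$. Fix a small $\eps$. Under $\PP_y$ the process is the union of the original one and an independent process of intensity $a(e^{sg_y^2}-1)$. The latter has a Poisson number of points in $[y-\eps,y+\eps]$ with mean $(1+o(1))h$. We take these as $\xi_1$. The number of its other points has mean $o(h)$. For the original process, \eqref{rough} applies, and $\EE\exp\sum_x(1+|x-y|)^{-2}\le C$. So there is an $\eps$--spike at $y$ outside a rare event. From now on, $\eps\to0$ is chosen so that this claim holds and so that \eqref{nospike} holds.

\smallskip
\emph{Step 2: the tail of $q^*$.} Suppose that there is a spike at $z$. By \eqref{spike} and \eqref{shape}, $q(z)\sim h$ and
\[
q(y)\le h\big(0.93+0.07\sinc^2(y-z)+o(1)\big).
\]
So the set where $q\ge\min\{t-1,q(z)\}$ lies in an interval of length $o(1)$ about $z$. On such an interval \eqref{spike} gives
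\[
q''(y)=2\ip{g_y''}{Ag_y}+2\ip{g_y'}{Ag_y'}=-(2\kappa+o(1))h .
\]
If $q^*+U>t$, then $\{y:V_y>0\}$ is an interval $(y_-,y_+)\subset J^\circ$. On it $V_y=(1+o(1))\kappa h(y-y_-)(y_+-y)$, by the error formula for linear interpolation. Let $\Omega(v)=v^{-1/2}$ for $v>0$ and $\Omega(v)=0$ otherwise. The integral of $((y-y_-)(y_+-y))^{-1/2}$ over this interval is $\pi$, whatever its length. So on $\mathcal S$,
\begin{equation}\label{abel}
\one_{\{q^*+U>t\}}=(1+o(1))\sqrt{h/3}\int_{J^\circ}\Omega(V_y)\,dy .
\end{equation}
By Step 1,
\[
\EE\,\Omega(V_y)=(1+o(1))\frac{e^{-I}}{\sqrt{2\pi h}}\int_0^\infty v^{-1/2}e^{-sv}dv=(1+o(1))\frac{e^{-I}}{\sqrt{2sh}} .
\]
Also $\sup_v\EE\,\Omega(v+U)\le C\sqrt h$. By \eqref{RN}, the contribution of $\mathcal S^c$ to this expectation is at most $Ce^{-I}\sqrt h\,\PP_y(\mathcal S^c)$. This is negligible for all $y\in J^\circ$ outside a set of measure $\sqrt N=o(|J|)$. Taking expectations in \eqref{abel} gives
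\begin{equation}\label{qtail}
\PP(\mathcal S,\ q^*+U>t)=(1+o(1))\,\Theta .
\end{equation}

\smallskip
\emph{Step 3: the remaining directions.} Let $Q_y$ be the projection onto $\{g_y,g_y'\}^\perp$, and put
\[
W_y=Q_yAg_y=\sum_{x\in\xi\cap J}w(x),\qquad w(x)=g_y(x)Q_yk_x .
\]
For $f$ in the range of $Q_y$, \eqref{EL} gives $\ip{\EE_yW_y}f=-a\int_{\RR\setminus J}g_ye^{sg_y^2}f$. Hence $\|\EE_yW_y\|=O(1/s)$. By \eqref{shape}, $Q_yk_y$ and $Q_yk_y'$ have norm $O(1/s)$. So $\|w(x)\|\le C((x-y)^2+1/s)$ for $|x-y|\le1$, while $\|w(x)\|\le|g_y(x)|$ everywhere. If $\vartheta/s$ is below a sufficiently small constant, then \eqref{shape} and $\Upsilon(x)\le x^2e^x$ give
\[
\int\Upsilon(\vartheta\|w\|)\,ae^{sg_y^2}\le C\vartheta^2\Big(\int_{-1}^1(x^2+1/s)^2e^{s(1-\delta x^2)}dx+e^{(1-\delta)s}\Big)\le\frac{C\vartheta^2h}{s^2}.
\]

Under $\PP_y$, split the process into two independent copies of half the intensity. If $\|W_y\|\ge u$, one copy contributes a vector of norm at least $u/2$. We bound the probability of this by \eqref{pinelis}, optimized over $\vartheta$. By Lemma \ref{lem:llt}, the contribution of the other copy to $q(y)$ falls in any given interval of length $1/s$ with probability $O(1/(s\sqrt h))$. Thus, for $u\ge1$ and $j\in\mathbb Z$,
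\begin{equation}\label{joint}
\PP_y\big(j\le s(t-q(y))<j+1,\ \|W_y\|\ge u\big)\le\frac C{s\sqrt h}\exp\Big(-\delta\min\Big\{\frac{s^2u^2}h,\ su\Big\}\Big).
\end{equation}

\smallskip
\emph{Step 4: comparison of $X$ and $q^*$.} Fix $\omega>0$ and let $\mathcal E=\mathcal S\cap\{X>t,\ X-q^*>\omega/s\}$. We show that
\begin{equation}\label{Esmall}
\PP(\mathcal E)=o(\Theta).
\end{equation}
On $\mathcal E$ let $y^*$ maximize $q$, and consider $y$ with $|y-y^*|\le\Delta:=\omega'/\sqrt{sh}$, where $\omega'>0$ is a small constant. Put $r=Ag_y-q(y)g_y$. By \eqref{spike}, $q(y)\sim h$ and $\|W_y\|\le\|r\|=o(h)$. The operator $(A-X)(A-0.93h)$ is positive semidefinite. Evaluating its quadratic form at $g_y$ gives Temple's inequality,
\[
X-q(y)\le\frac{\|r\|^2}{q(y)-0.93h}.
\]
Now $r\perp g_y$, $g_y'\perp g_y$, $\|g_y'\|^2\to\kappa$ and $\ip r{g_y'}=-q'(y)/2=O(h\Delta)$. Therefore
\[
X-q(y)\le C_1\|W_y\|^2/h+C_1\omega'^2/s .
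\]
Choose $\omega'$ so that $C_1\omega'^2\le\omega/2$, and put $Y_y=2C_1s\|W_y\|^2/h$. Since $s(X-q(y))>\omega$, we obtain $s(X-q(y))\le Y_y$. So for a deterministic $\eta\to0$, the event
\[
\mathcal E_y=\{\omega\le Y_y\le\eta sh,\quad s(t-q(y))\le Y_y\}
\]
occurs for all $y$ in a subinterval of $J^\circ$ of length $2\Delta$. Hence $\PP(\mathcal E)\le(2\Delta)^{-1}\int_{J^\circ}\PP(\mathcal E_y)\,dy$.

For $\omega\le v\le\eta sh$ take $u=\sqrt{vh/(2C_1s)}$ in \eqref{joint}. The exponential there is at most $e^{-Kv}$, where $K=\delta\min\{s,\eta^{-1/2}\}\to\infty$. Decompose $\mathcal E_y$ according to the integer part $j$ of $s(t-q(y))$ and take $v=\max\{j,\omega\}$. By \eqref{RN},
\[
\PP(\mathcal E_y)\le\frac{Ce^{-I}}{s\sqrt h}\sum_{j\in\mathbb Z}e^{j+1-K\max\{j,\omega\}}=o\Big(\frac{e^{-I}}{s\sqrt h}\Big).
\]
Multiplying by $|J|/2\Delta$ proves \eqref{Esmall}.

\smallskip
Finally, \eqref{qtail} and $X\ge q^*$ give $\PP(X>t-1/h)\ge(1-o(1))\Theta$. In the other direction, \eqref{nospike}, \eqref{qtail} and \eqref{Esmall} give $\PP(X>t+2\omega/s)\le(1+o(1))\Theta+o(1/B)$. All blocks have the same law, so $T(t)=B\,\PP(X>t)$. Proposition \ref{prop:shift} and $s\sim\ell$ then yield
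\[
(e^{-\omega}-o(1))\,\Theta-o(1/B)\le\PP(X>t)\le(e^{3\omega}+o(1))\,\Theta+o(1/B).
\]
Since $\omega>0$ is arbitrary, the proposition follows.
\end{proof}

\end{document}
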